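\documentclass{article}
\usepackage{amsmath,amssymb}

\def\G{{\cal{G}}}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\0}{\mbox{\boldmath $0$}}
\newcommand{\1}{\mbox{\boldmath $1$}}

\title{\bf A short classification of the graphs with all but two eigenvalues equal~to~$\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Cioab\u{a}, Haemers, Vermette and Wong classified the graphs with at most two
adjacency eigenvalues other than $\pm1$. We give a short, self-contained proof of
their theorem, including the bipartite case. An eigenvector for the smallest
eigenvalue splits the graph into two parts, each a disjoint union of cliques of twins.
The classification then reduces to computing with inner products in the plane.
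\end{abstract}

\section{Introduction}

The friendship graph $F_k$ is obtained by joining one new vertex to all vertices of
$k$ disjoint edges. Wang, Belardo, Huang and Borovi\'canin~\cite{WBHB} conjectured that it is
determined by its adjacency spectrum. Cioab\u{a}, Haemers, Vermette and Wong~\cite{CHVW}
showed that this holds with the single exception of $F_{16}$. They did so by finding all
graphs which, like $F_k$, have at most two eigenvalues other than $\pm1$, counted
with multiplicity.

The proof in~\cite{CHVW} takes the bipartite graphs from Van Dam and Spence~\cite{vDS}.
For the other graphs it studies how the vertices attach to a carefully chosen maximum clique.
This uses a table of eighteen forbidden induced subgraphs, and it leaves several
candidate families that are then discarded by means of quotient matrices.
Haemers and Topcu~\cite{HT1,HT2} extended the classification to signed graphs.
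They too work with cliques and forbidden subgraphs, and they refer to~\cite{CHVW} for the unsigned list.

Here we start from an eigenvector $q$ for the smallest eigenvalue. Every vertex turns out to be
a local maximum or a local minimum of $q$, and the resulting partition determines the number of
common neighbors of any two vertices in different parts. Three short cases remain.
Two of them end in the equations $(a-2)(b-4)=4$ and $(a-2)(m-3)=2$, whose solutions are exactly the
five sporadic graphs that are not bipartite. The third is the bipartite case.
No table of subgraphs and no earlier classification is needed. We use only
basic linear algebra, interlacing and the Perron--Frobenius theorem (see~\cite{BH}).

Several ingredients come from earlier work. The use of $A^2-I$ as a positive semi-definite
matrix of rank~$2$, Proposition~\ref{reduce}, Lemma~\ref{degrees} and the method for checking
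the spectra are from~\cite{CHVW}. Vanishing $3\times3$ minors of $A^2-I$ are exploited
in~\cite{CHVW} and, more systematically, in~\cite{HT2}. The step that produces the degrees $2$ and $5$ in
Section~\ref{bip} follows~\cite{vDS}, as presented in~\cite{HT1}. Finally,
Petrovi\'c~\cite{P} determined the connected graphs with exactly one eigenvalue below $-1$.
Our Lemma~\ref{split} needs only that hypothesis, so we claim no novelty for its statement.
We prove it directly, and we prove the other borrowed facts as well.

\section{Basics and tools}

We write $J$, $O$, $\1$ and $\0$ for all-one and all-zero matrices and vectors, and
$R_{2k}$ for the adjacency matrix of $kK_2$. A vertex $u$ has neighborhood $\Gamma(u)$,
degree $d_u$ and characteristic vector $e_u$. Two vertices $u$ and $v$ are {\em twins} if
$\Gamma(u)\cup\{u\}=\Gamma(v)\cup\{v\}$.
As in~\cite{CHVW}, let $\G$ be the class of connected graphs whose spectrum consists of
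simple eigenvalues $r>1$ and $s<-1$, together with eigenvalues $\pm1$.

\begin{prp}\label{reduce}
A graph has at most two eigenvalues other than $\pm1$ if and only if deleting its isolated edges
leaves a member of $\G$ or a disjoint union of at most two complete graphs.
\end{prp}
{\bf Proof}.
A component $K_n$ with $n\neq2$ contributes exactly one eigenvalue other than $\pm1$.
A component that is not complete has an induced path on three vertices. By interlacing it contributes
an eigenvalue at least $\sqrt2$ and an eigenvalue at most $-\sqrt2$.
\qed

Now let $G\in\G$ have adjacency matrix $A$. Since $s<-1$, the graph is not complete.
Choose a positive eigenvector $p$ for $r$ and an eigenvector $q$ for $s$, scaled so that
$p^\top p=r^2-1$ and $q^\top q=s^2-1$. Then
\[
M:=A^2-I=pp^\top+qq^\top .
\]
So $M$ is the Gram matrix of the vectors $w_u=(p_u,q_u)\in\mathbb{R}^2$. Its entries are
$M_{uu}=d_u-1$ and $M_{uv}=|\Gamma(u)\cap\Gamma(v)|$ for $u\neq v$.

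\begin{lem}\label{degrees}
All degrees in $G$ are at least $2$. If $u\neq v$ and $\Gamma(u)\subseteq\Gamma(v)$, then $d_v\geq d_u+3$.
\end{lem}
{\bf Proof}.
We have $d_u-1\geq p_u^2>0$. If $\Gamma(u)\subseteq\Gamma(v)$, then the Cauchy--Schwarz inequality gives
$d_u^2\leq(d_u-1)(d_v-1)$, so $d_v-1>d_u+1$.
\qed

The next lemma is a standard consequence of the second largest eigenvalue being at most~$1$.

\begin{lem}\label{path}
If an edge of $G$ and a path on three vertices (not necessarily induced) have no common vertex,
then some edge joins them.
\end{lem}
{\bf Proof}.
Suppose not, and let $f$ and $g$ be the characteristic vectors of the vertex sets of the edge and the path. Then
$f^\top(A-I)f=f^\top(A-I)g=0$ and $g^\top(A-I)g\geq1$. Since $p^\top f>0$, some vector
$h=g-\gamma f$ is orthogonal to $p$, and $h^\top(A-I)h\geq1$. But $A-I$ is negative
semi-definite on $p^\perp$.
\qed

\section{Main results}

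By Proposition~\ref{reduce}, the following theorem describes all graphs with at most two
eigenvalues other than $\pm1$. Exponents in a spectrum denote multiplicities.

\begin{thm}[\cite{CHVW}, Theorem 1]\label{main}
A graph belongs to $\G$ if and only if, for some ordering of the vertices, its adjacency matrix
is in the following list.
\begin{itemize}
\item[$(i)$]
$\begin{bmatrix}O&J-I_m\\ J-I_m&O\end{bmatrix}$ with $m\geq3$.
\\[2pt] The spectrum is $\{\pm(m-1),\ 1^{m-1},\ -1^{m-1}\}$.
\item[$(ii)$]
$\begin{bmatrix}J-I_a&J\\ J&R_{2k}\end{bmatrix}$ with $a\geq1$ and $k\geq2$.
\\[2pt] The spectrum is $\{\frac12(a\pm\sqrt{a^2+8ak-4a+4}),\ 1^{k-1},\ -1^{a+k-1}\}$.
\item[$(iii)$]
$\begin{bmatrix}R_{2\ell}&J\\ J&R_{2m}\end{bmatrix}$ with $\ell\geq m\geq2$.
\\[2pt] The spectrum is $\{1\pm2\sqrt{\ell m},\ 1^{\ell+m-2},\ -1^{\ell+m}\}$.
\item[$(iv)$]
$\begin{bmatrix}O&N\\ N^\top&O\end{bmatrix}$ with
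$N=\begin{bmatrix}1&\1^\top\\ \1&I_4\end{bmatrix}$ or
$N=\begin{bmatrix}J-I_3&J\\ O&J-I_3\end{bmatrix}$.
\\[2pt] The spectra are $\{\pm3,\ 1^4,\ -1^4\}$ and $\{\pm4,\ 1^5,\ -1^5\}$.
\item[$(v)$]
$\begin{bmatrix}J-I_a&J&\1\\ J&J-I_b&\0\\ \1^\top&\0^\top&0\end{bmatrix}$ with
$(a,b)=(6,5)$, $(4,6)$ or $(3,8)$.
\\[2pt] The spectra are $\{4\pm2\sqrt{10},\ 1^1,\ -1^9\}$, $\{\frac12(7\pm\sqrt{129}),\ 1^1,\ -1^8\}$ and
$\{4\pm\sqrt{37},\ 1^1,\ -1^9\}$.
\item[$(vi)$]
$\begin{bmatrix}J-I_a&J&O\\ J&O&J-I_m\\ O&J-I_m&O\end{bmatrix}$ with $(a,m)=(3,5)$ or $(4,4)$.
\\[2pt] The spectra are $\{\frac12(1\pm\sqrt{129}),\ 1^5,\ -1^6\}$ and $\{1\pm2\sqrt7,\ 1^4,\ -1^6\}$.
\end{itemize}
\end{thm}

The cospectrality results of~\cite{CHVW} are obtained by comparing $r$ and $s$ across this list.
We recall the one that motivated the classification.

\begin{cor}[\cite{CHVW}]
For $k\geq2$ and $k\neq16$, the graph $F_k$ is determined by its spectrum.
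Up to isomorphism, exactly one other graph is cospectral with $F_{16}$.
\end{cor}
{\bf Proof}.
The graph $F_k$ is of type $(ii)$ with $a=1$. By Proposition~\ref{reduce}, a graph with the same spectrum
is $H+\alpha K_2$, where $H\in\G$ has $r+s=1$ and $rs=-2k$.
So either $H=F_k$ and $\alpha=0$, or $H$ is of type $(vi)$ with $(a,m)=(3,5)$ and $k=16$.
In the latter case the spectra agree precisely when $\alpha=10$.
\qed

\section{The proof}

We first check the listed graphs, which are clearly connected. Each displayed block partition,
refined in $(iv)$ by the blocks of $N$, is equitable. On the vectors that sum to zero on each class,
the all-one blocks act as zero and the singleton classes play no role. What remains of $A$ is a symmetric
signed permutation matrix, so these vectors yield only eigenvalues $\pm1$.
The other eigenvalues are those of the quotient matrix. For the listed parameters its characteristic polynomial is
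\[
\begin{array}{rl}
(i)& t^2-(m-1)^2,\\
(ii)& t^2-at+a-1-2ak,\\
(iii)& (t-1)^2-4\ell m,\\
(iv)& (t^2-1)(t^2-9)\ \mbox{ or }\ (t^2-1)(t^2-16),\\
(v)& (t-1)\big(t^2-(a+b-3)t-a(b-1)\big),\\
(vi)& (t-1)\big(t^2-(a-2)t-(a-1)(m-1)^2\big).
\end{array}
\]
This gives $r>1$ and $s<-1$ as stated. The multiplicities of $\pm1$ follow from the order of $A$
and from ${\rm trace}\,A=0$.

For the converse, let $G\in\G$. Everything rests on the following partition.

\begin{lem}\label{split}
The vertex set of $G$ splits into nonempty parts $X$ and $Y$ such that any two adjacent
vertices in the same part are twins.
\end{lem}
{\bf Proof}.
Put $B=A+I$. The only negative eigenvalue of $B$ is $s+1$, with eigenvector $q$. Hence
\begin{equation}\label{null}
f\perp q\ \mbox{ and }\ f^\top Bf\leq0\quad\mbox{imply}\quad Bf=\0 .
\end{equation}
Taking $f=e_u-e_v$ shows that adjacent vertices with $q_u=q_v$ are twins.

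Suppose a vertex $v$ has neighbors $u$ and $z$ with $q_u>q_v>q_z$. Write
$q_v=\alpha q_u+(1-\alpha)q_z$ with $0<\alpha<1$, and take $f=\alpha e_u+(1-\alpha)e_z-e_v$. Then $f\perp q$ and
\[
f^\top Bf=-2\alpha(1-\alpha)(1-B_{uz})\leq0 .
\]
By (\ref{null}), $Be_v=\alpha Be_u+(1-\alpha)Be_z$. These three columns of $B$ are $(0,1)$-vectors, so $Be_u=Be_z$.
Taking the inner product with $q$ gives $(s+1)q_u=(s+1)q_z$, a contradiction.

Let $X$ consist of the vertices that have no neighbor with a larger value of $q$, and let $Y$ be the rest.
By the previous paragraph, a vertex of $Y$ has no neighbor with a smaller value of $q$.
So adjacent vertices in the same part have equal values, and they are twins.
If a part were empty, the connected graph $G$ would be complete.
\qed

From now on $X$ and $Y$ play symmetric roles. The components of the subgraphs induced by $X$ and by $Y$
are cliques of twins, which we call {\em cells}. Let $c_u$ be the size of the cell containing $u$. Put
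\[
X_0=\{u\in X: c_u=1\},\qquad X_1=X\setminus X_0,
\]
and define $Y_0$ and $Y_1$ likewise. We call a vertex set a {\em matching} if it induces $kK_2$ with $k\geq2$.

\begin{lem}\label{cells}
The following statements hold, also with $X$ and $Y$ interchanged.
\begin{itemize}
\item[$(i)$] Every vertex of $X_1$ is adjacent to every vertex of $Y$.
\item[$(ii)$] $M_{xy}=c_x+c_y-2$ for all $x\in X$ and $y\in Y$.
\item[$(iii)$] $X_1$ is empty, a clique or a matching.
\item[$(iv)$] If $Y_0\neq\emptyset$, then $M_{uv}=\sqrt{(d_u-1)(d_v-1)}$ for all $u,v\in X_0$.
\end{itemize}
\end{lem}
{\bf Proof}.
A common neighbor of $x\in X$ and $y\in Y$ lies in the cell of $x$ or in the cell of $y$.
Hence $M_{xy}=c_x+c_y-2$ if $x$ and $y$ are adjacent, and $M_{xy}=0$ if they are not.

Suppose they are not adjacent and $x$ has a twin $x'$ in its cell. Then the edge $\{x,x'\}$ and the path
formed by $y$ and two of its neighbors contradict Lemma~\ref{path}. This proves $(i)$.
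It follows that nonadjacent $x$ and $y$ have $c_x=c_y=1$, which proves $(ii)$.
By Lemma~\ref{path}, $X$ cannot contain a cell of size at least $3$ and another of size at least $2$. This is $(iii)$.

Finally, take $y\in Y_0$ and $u,v\in X_0$. By $(ii)$, the plane vectors $w_u$ and $w_v$ are orthogonal to the nonzero vector $w_y$.
Their first coordinates are positive, so they point in the same direction. This gives $(iv)$.
\qed

\begin{lem}\label{crown}
Suppose that $Y=Y_0$ and $X_0\neq\emptyset$, and that the degree is constant on $X_0$ and constant on $Y$.
Then, for a suitable ordering, the block $N$ of $A$ with rows $X_0$ and columns $Y$ is $J-I_m$ with $m\geq3$.
\end{lem}
{\bf Proof}.
The matrix $N$ has constant row sum $d\geq2$. By Lemma~\ref{cells}$(i)$ it also has a constant column sum $d'\geq1$,
namely the degree in $Y$ minus $|X_1|$. Lemma~\ref{cells}$(iv)$ gives
\[
NN^\top=I+(d-1)J,\qquad N^\top N=I+(d'-1)J .
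\]
Both matrices are nonsingular. So $N$ is square, say of order $m$, and therefore $d=d'$.
Computing $NN^\top\1$ in two ways gives $d^2=1+(d-1)m$, that is, $m=d+1$.
Thus each row and each column of $N$ contains exactly one zero.
\qed

The three cases below cover all possibilities.

\subsection{$X_0$ or $Y_0$ is empty}

Say $Y_0=\emptyset$. By Lemma~\ref{cells}, $Y$ is a clique or a matching, and all edges between $X$ and $Y$ are present.
Suppose $X$ is also a clique or a matching. They are not both cliques, since $G$ is not complete.
So $G$ is of type $(ii)$ or $(iii)$.

Otherwise $X$ contains a vertex $z\in X_0$ and at least one other vertex. Every other vertex $u\in X$ satisfies
$\Gamma(z)=Y\subseteq\Gamma(u)$, so $c_u-1=d_u-d_z\geq3$ by Lemma~\ref{degrees}.
Hence $X_0=\{z\}$, and $X_1$ is a clique of size $b\geq4$.
Take $u\in X_1$ and $v\in Y$, and put $a=c_v\geq2$ and $n=|Y|$. The Gram matrix of $w_z,w_u,w_v$ is
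\[
S=\begin{bmatrix}
n-1&n&a-1\\
n&n+b-2&a+b-2\\
a-1&a+b-2&a+b-1
\end{bmatrix}.
\]
The Cauchy--Schwarz inequality for $w_u-w_z$ and $w_v$ reads $(b-1)^2\leq(b-3)(a+b-1)$, which fails for $a=2$.
So $a\geq3$, the set $Y$ is a clique, and $n=a$. Three vectors in the plane are dependent, so
\[
0=\det S=(a-2)(b-4)-4 .
\]
Thus $(a,b)=(6,5)$, $(4,6)$ or $(3,8)$. The ordering $Y,X_1,\{z\}$ shows that $G$ is of type $(v)$.

\subsection{$X_0$, $Y_0$ and $X_1\cup Y_1$ are nonempty}

Say $X_1\neq\emptyset$. Fix $u\in X_1$ and put $a=c_u$. Let $x\in X_0$ and $y\in Y_0$ be arbitrary.
By Lemma~\ref{cells}, the vectors $w_x$ and $w_y$ form an orthogonal basis of the plane, and $M_{ux}=d_x$ and $M_{uy}=a-1$.
Expanding $w_u$ in this basis gives, for every vertex $v$,
\begin{equation}\label{expand}
M_{uv}=\frac{d_x}{d_x-1}\,M_{xv}+\frac{a-1}{d_y-1}\,M_{yv}.
\end{equation}
A vertex $v\in Y_1$ would have $M_{xv}=c_v-1$ and $M_{yv}=d_y$. Then (\ref{expand}) would give
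$M_{uv}>(c_v-1)+(a-1)$, contrary to Lemma~\ref{cells}$(ii)$. Hence $Y=Y_0$.

Put $m=|Y|$, so that $d_u=m+a-1$. For $v=u$, equation (\ref{expand}) becomes
\begin{equation}\label{pyth}
m+a-2=\frac{d_x^2}{d_x-1}+\frac{(a-1)^2}{d_y-1}.
\end{equation}
For degrees at least $2$, the right-hand side is strictly increasing in $d_x$ and strictly decreasing in $d_y$.
Since $x$ and $y$ were arbitrary, the degree is constant on $X_0$ and constant on $Y$.
By Lemma~\ref{crown}, the block between $X_0$ and $Y$ is $J-I_m$ with $m\geq3$.
So $d_x=m-1$ and $d_y=|X_1|+m-1$, and (\ref{pyth}) turns into
\[
a-2=\frac{1}{m-2}+\frac{(a-1)^2}{|X_1|+m-2}.
\]
In particular $a\geq3$, so $X_1$ is a clique and $|X_1|=a$. Clearing denominators gives
\[
(m-1)\big((a-2)(m-3)-2\big)=0 .
\]
Thus $(a,m)=(3,5)$ or $(4,4)$. The ordering $X_1,Y,X_0$ shows that $G$ is of type $(vi)$.

\subsection{$X_1$ and $Y_1$ are empty}\label{bip}

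Now $G$ is bipartite with parts $X$ and $Y$. So $s=-r$, and we may take $q=p$ on $X$ and $q=-p$ on $Y$.
Then $d_u-1=2p_u^2$, so the vector $\pi$ with $\pi_u=\sqrt{d_u-1}$ is an eigenvector for $r$.
From $p^\top q=0$ and $p^\top p=r^2-1$ we get
\begin{equation}\label{sum}
\sum_{u\in X}(d_u-1)=\sum_{u\in Y}(d_u-1)=r^2-1 .
\end{equation}
If the degree is constant on each part, then $G$ is of type $(i)$ by Lemma~\ref{crown}.
So assume that it is not constant on $X$.

Let $u$ and $v$ be any two vertices in the same part with $d_u<d_v$. By Lemma~\ref{cells}$(iv)$,
the integer $M_{uv}=\sqrt{(d_u-1)(d_v-1)}$ exceeds $d_u-1$. It is at most $d_u$, so
$(d_u-1)(d_v-1)=d_u^2$. Then $d_u-1$ divides $d_u^2$, which forces $d_u=2$ and $d_v=5$.
Hence the degrees in $X$ are $2$ and $5$. If the degree were constant on $Y$, then $A\pi=r\pi$ would make
$\pi_u/d_u$ constant on $X$, whereas $\frac12\neq\frac25$. So the degrees in $Y$ are $2$ and $5$ as well.

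Call a vertex {\em light} if its degree is $2$ and {\em heavy} if its degree is $5$. The corresponding entries of $\pi$ are $1$ and $2$.
If a light vertex has $i$ heavy neighbors and a heavy vertex has $j$ heavy neighbors, then $A\pi=r\pi$ gives
$r=2+i$ and $2r=5+j$. Since $i\leq2$ and $j\geq0$,
\[
(r,i,j)=(3,1,1)\ \mbox{ or }\ (4,2,3).
\]
Let a part have $g$ light and $h$ heavy vertices. Then $g\geq1$ and $h\geq j$, and $g+4h=r^2-1$ by (\ref{sum}).

If $r=3$, then $(g,h)=(4,1)$ in both parts. Each heavy vertex is adjacent to the whole opposite part,
and each light vertex has exactly one light neighbor. This is the first graph of type $(iv)$.

If $r=4$, then $(g,h)=(3,3)$ in both parts. Each heavy vertex is adjacent to all three heavy vertices and to two light
vertices of the opposite part. Each light vertex has two heavy neighbors and no light one.
This is the second graph of type $(iv)$, and the proof of Theorem~\ref{main} is complete.
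\qed

\end{document}
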